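\documentclass[11pt]{llncs}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\TBR}{{\rm TBR}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{observation}{Observation}

\title{A kernel with $(7/2+\varepsilon)k$ taxa for the Tree Bisection and Reconnection (TBR) distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $\varepsilon>0$, computing the Tree Bisection and Reconnection (TBR) distance $k$ between two unrooted binary phylogenetic trees has a kernel with at most $(7/2+\varepsilon)k+1$ taxa. The smallest published kernel, due to Kelk, Linz and Meuwese, has $9k-8$ taxa. Our four reduction rules act on pairs of forests and rest on one exchange argument, which bounds the cost of restoring part of a common subtree in an agreement forest. When no rule applies, each common subtree that has many taxa for its number of outgoing edges can be charged to two components of a near-optimal agreement forest. The result also holds for the equivalent Maximum Agreement Forest problem.
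\end{abstract}

\section{Introduction}

Phylogenetic trees describe the evolutionary relationships among a set $X$ of species, or \emph{taxa}~\cite{SS}. Different genes and different inference methods often give different trees on $X$, and one then wants to measure their disagreement. A standard measure for unrooted binary trees is the Tree Bisection and Reconnection (TBR) distance $d_\TBR$. It counts how often one tree has to be cut in two and reconnected before it becomes the other. Computing it is NP-hard and is equivalent to finding a \emph{maximum agreement forest}, that is, a decomposition of the two trees into as few common subtrees as possible~\cite{AS,HJWZ}.

A \emph{kernel}~\cite{FLSZ} is a polynomial-time procedure that shrinks the trees until their size is bounded in terms of $k=d_\TBR$. Allen and Steel~\cite{AS} obtained a kernel with $28k$ taxa from the subtree and chain reductions. Kelk and Linz proved that these two rules in fact give $15k-9$ taxa~\cite{KL19}, and reached $11k-9$ with five more rules~\cite{KL20}. Kelk, Linz and Meuwese~\cite{KLM} added another three, obtained $9k-8$, and asked how much further the bound can be lowered. Their bound is still the best published one (see~\cite{KMI}), although a kernel with about $7k$ taxa is known for two caterpillars~\cite{KM}. In this article we give a kernel with $(7/2+\varepsilon)k+1$ taxa for arbitrary binary trees.

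Our analysis counts the edges that leave the components of an agreement forest, as in~\cite{AS,KMI}. A component has about four such edges on average. The bound would therefore be $3k$ if every component had fewer taxa than outgoing edges, and our rules target the common subtrees for which this fails. The first rule discards trivial parts of the instance. The second deletes an edge that an optimal solution does not need. The third cuts both trees at once. The fourth replaces a common subtree on four taxa by one on three taxa that behaves in the same way in its actual surroundings. Some of the targeted subtrees survive these rules, and most of the work lies in showing that they are few.

Several ingredients have precedents. Our exchange argument is in the spirit of the chain preservation theorem of~\cite{KL20} and the theorem on interrupted chains of~\cite{KLM}. Passing from trees to forests is common in branching algorithms~\cite{CFS}. To return to trees we hide deleted edges in a new common subtree, an idea taken from Reduction~8 of~\cite{KLM}. As in protrusion replacement~\cite{meta}, the rules are tested by exhaustive search over configurations of constant size. The degree of the polynomial running time depends on $\varepsilon$.

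\section{Preliminaries}

\noindent{\bf Trees and forests.} A \emph{phylogenetic tree} on $X$ is a tree whose leaves are bijectively labelled by $X$ and whose other vertices, called \emph{inner}, have degree 3. A single labelled vertex is allowed. A \emph{forest} on $X$ is a disjoint union of phylogenetic trees whose label sets partition $X$. If $B\subseteq X$ lies in one tree of a forest $F$, its \emph{embedding} $F[B]$ is the smallest subtree containing $B$. Suppressing the degree-2 vertices of $F[B]$ gives $F|B$.

\medskip\noindent{\bf TBR distance.} A TBR operation deletes an edge of a phylogenetic tree, suppresses degree-2 vertices, and joins the two resulting trees by a new edge. Each end of the new edge subdivides an edge, unless its tree is a single vertex. The least number of operations that turn $T$ into $T'$ is $d_\TBR(T,T')$.

\medskip\noindent{\bf Agreement forests.} An \emph{instance} is a pair $I=(F_1,F_2)$ of forests on $X$. Let $c_i$ be the number of trees in $F_i$. A \emph{block} is a non-empty set $B\subseteq X$ that lies in one tree of each forest and satisfies $F_1|B=F_2|B$. We denote this common tree by $\tau_B$. Each vertex or edge of $\tau_B$ has an \emph{image} in each forest, which is a vertex or a path, respectively. Two blocks are \emph{disjoint} if their embeddings are vertex-disjoint in both forests. An \emph{agreement forest} is a partition of $X$ into pairwise disjoint blocks, called its \emph{components}. It is \emph{maximum} if it has the least possible number $m(I)$ of components.

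\begin{theorem}[{\cite[Theorem 2.13]{AS}}]
For phylogenetic trees $T$ and $T'$ on $X$, we have $d_\TBR(T,T')=m(T,T')-1$.
\end{theorem}

Our parameter is $k(I)=m(I)-\min\{c_1,c_2\}$. For two trees it equals $d_\TBR$.

\medskip\noindent{\bf Ports.} A \emph{port} of a block $B$ is an edge of some $F_i$ with exactly one end in $F_i[B]$. Whatever this edge separates from $B$ lies \emph{beyond} the port. A block \emph{uses} the edges of its embeddings, and an agreement forest uses the edges that its components use. A \emph{pair of ports} $(x,z)$ always consists of one port in each forest. It is \emph{straight} in an agreement forest if neither port is used, or if one component uses both and has the same taxa beyond $x$ as beyond $z$.

\section{Technical results about repairing agreement forests}\label{sec:repair}

\subsection{Zones and repairs}

Let $B$ be a block with $|B|\ge2$. Both of its embeddings are subdivisions of $\tau_B$. By subdividing further, we can identify them with one tree $M$ in which every degree-2 vertex carries a port in at least one forest. We call $M$ a \emph{model} of $B$ and regard it as a subtree of both forests. If $A\subset B$ and $|A|\ge2$, then $M[A]$ is a model of $A$. A vertex that has degree 3 in $M$ and degree 2 in $M[A]$ carries a pair of ports of $A$. This pair is a \emph{branch} of $A$.

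Fix an agreement forest $G$. An edge $f$ of $M$ is \emph{firm} if
\begin{enumerate}
\item[(i)] it is incident with a taxon, or
\item[(ii)] some $C\in G$ has taxa of $B$ on both sides of $f$, and $f$ induces the same bipartition of $C$ in both forests.
\end{enumerate}
The \emph{owner} of $f$ is the component containing the taxon in (i), and is $C$ in (ii). No other component uses $f$. If the owner $C$ is not a singleton, then $\tau_C$ has an edge $e_f$ both of whose images contain $f$.

A \emph{zone} $Z$ of $B$ is a maximal set of inner vertices of $M$ that is connected by edges that are not firm. The $b(Z)$ edges of $M$ that leave $Z$ are its \emph{boundary edges}. They are firm, and their owners are the \emph{owners of $Z$}. A component that meets $Z$ is an owner exactly if it contains a taxon of $B$. The ports of $Z$ are the ports of $B$ at vertices of $Z$, and $Z$ is \emph{active} if $G$ uses one of them. A vertex of some $\tau_C$ \emph{lies in} $Z$ if at least one of its images does.

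Let $\cZ$ be a set of zones that belong to pairwise disjoint blocks, one to each. Let $K(\cZ)$ be the set of edges of the trees $\tau_C$, $C\in G$, that have an image meeting a zone in $\cZ$. Deleting $K(\cZ)$ splits the components into \emph{parts}. Let $f$ be a boundary edge of a zone $Z\in\cZ$ of $B$. The taxa of $B$ that belong to the owner of $f$ and lie behind $f$ are all in one part, the \emph{outer part} at $f$. To \emph{repair} $\cZ$, we split the components into parts and then merge, for each $Z\in\cZ$, the outer parts at its boundary edges. The increase in the number of components is $\cost(\cZ)$.

\begin{lemma}\label{l:repair}
Repairing $\cZ$ gives an agreement forest. If $\cZ$ is the disjoint union of $\cZ_1$ and $\cZ_2$, and an inner vertex of some $\tau_C$ lies in a zone of each, then $\cost(\cZ)\le\cost(\cZ_1)+\cost(\cZ_2)-2$.
\end{lemma}
\begin{proof}
The parts are disjoint blocks that avoid the zones. Take a taxon of $B$ in the outer part at $f$, and the path in $\tau_C$ from it to $e_f$. The edges before $e_f$ have both images in $M-Z$, so they are not in $K(\cZ)$. Hence the outer part can be connected to $f$ in both forests without meeting another part. Rooted at $f$, it has the same shape in both forests, namely the one inherited from $\tau_C$. The outer parts are joined through the same tree $Z$ in both forests, so the result is an agreement forest.

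The merges take place inside a forest, so they create no cycles. Therefore
\begin{equation}\label{e:cost}
\cost(\cZ)=r(K(\cZ))-\sum_{Z\in\cZ}(b(Z)-1),
\end{equation}
where $r(K)$ is the number of extra parts created by deleting $K$. Deleting one more edge creates a part exactly if both of its sides still contain a taxon. Hence $r$ is submodular. In the second statement, $K(\cZ_1)\cap K(\cZ_2)$ contains the three edges at an inner vertex, so its $r$-value is at least 2. \qed
\end{proof}

A component can enter an inactive zone only through boundary edges that it owns. This has the following consequences.

\begin{observation}\label{o:inactive}
Let $Z$ be inactive. A vertex of $\tau_C$ with one image in $Z$ has both images in $Z$. No edge inside $Z$ is used, since it would be firm. If $|Z|\ge2$, then $Z$ has at least two owners, which its repair merges into one component, so $\cost(Z)<0$.
\end{observation}

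Now let $Z$ be active and let $C\in G$. Let $b(C)$ be the number of boundary edges that $C$ owns. Let $p_i(C)$ be the number of ports of $Z$ that it uses in $F_i$, and let $V_i(C)$ be the set of vertices of $\tau_C$ whose image in $F_i$ is in $Z$. If $b(C)=0$ and $p_i(C)>0$, we call $(C,i)$ a \emph{passage}. If $C$ is an owner and $|C|\ge2$, then
\[ |V_i(C)|=b(C)+p_i(C)-2. \]

We always have $b(C)\le2$. Otherwise the median of three suitable taxa of $B\cap C$ would be a vertex of $Z$ with three firm edges, and $Z$ would have no port. Suppose that $C$ owns two boundary edges $f$ and $f'$. The vertices of $\tau_C$ between $e_f$ and $e_{f'}$ are in $V_1(C)\cap V_2(C)$. If there are none, then $C$ uses no port of $Z$, and $f$ and $f'$ share a vertex, because any edge between them would be firm. As $Z$ is active, this vertex has degree 3 in $M$ and is a leaf of $Z$. We call it a \emph{rim vertex}. Removing all rim vertices from $Z$ leaves a subtree, the \emph{core} of $Z$.

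It follows that an owner that uses a port of $Z$ does so in both forests. An owner $C$ is \emph{efficient} if it is a singleton, or if $b(C)=2$ and $|V_1(C)\cap V_2(C)|\le1$.

\begin{lemma}\label{l:zone}
Let $Z$ be an active zone with $p$ used ports, $t$ degree-3 vertices in its core, $a$ passages, and $a'$ owners that are not efficient. Then
\[ \cost(Z)\le p-t-1-a-a'. \]
An efficient owner $C$ that uses a port of $Z$ has exactly one vertex between its two boundary edges, and $\min\{p_1(C),p_2(C)\}=1$.
\end{lemma}
\begin{proof}
A passage $(C,i)$ creates at most $p_i(C)-1$ extra parts. Let $C$ be an owner with $|C|\ge2$. Its edges in $K(Z)$ form a subtree of $\tau_C$ with inner vertex set $V_1\cup V_2$. So the number of its extra parts is
\[ |V_1\cup V_2|+1=p_1+p_2+2b(C)-3-|V_1\cap V_2|. \]
This equals $p_1+p_2+1$ if $C$ gives a rim vertex. It equals $p_1+p_2$ for any other efficient owner, as it does for a singleton. It is at most $p_1+p_2-1$ otherwise. Since $b(Z)$ is $t+2$ plus the number of rim vertices, \eqref{e:cost} gives the inequality.

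For the last statement, $C$ has a vertex $q$ between its boundary edges, so $V_1\cap V_2=\{q\}$. If $|V_i|=p_i\ge2$, then $V_i$ contains the third neighbour of $q$. This cannot hold for both values of $i$. \qed
\end{proof}

\begin{lemma}\label{l:branch}
Let $A\subset B$, and suppose that the branch of $A$ at a vertex $v$ is not straight. Then $v$ is in the core of an active zone of $B$.
\end{lemma}
\begin{proof}
The edge of $M$ that leaves $M[A]$ at $v$ is used and is not firm, since the branch would otherwise be straight. Its zone is active by Observation~\ref{o:inactive}. The third edge at a rim vertex is unused, so $v$ is not a rim vertex. \qed
\end{proof}

\subsection{Forks and tidy agreement forests}

One small block needs separate treatment. A \emph{fork} is a block $\{a,b,c\}$ with exactly three ports. Two of them, the \emph{prongs}, lie in one forest and are attached to the edge of $\tau_{\{a,b,c\}}$ at $c$. The third, the \emph{handle}, lies in the other forest and is attached to the edge at $a$.

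A \emph{system} $\Sigma$ is a family of blocks with at least two taxa, each with a model. Any two members are disjoint or nested, and in the nested case the smaller inherits its model from the larger. Some members that are forks and are disjoint from all other members are designated as the \emph{forks of $\Sigma$}. The remaining members are \emph{ordinary}. A taxon is \emph{plain} if it is in no fork of $\Sigma$.

An agreement forest, not necessarily maximum, is \emph{$\Sigma$-tidy} if every non-empty set of active zones that belong to pairwise disjoint members of $\Sigma$ has positive cost.

\begin{lemma}\label{l:tidy}
For every system $\Sigma$, some maximum agreement forest is $\Sigma$-tidy.
\end{lemma}
\begin{proof}
Order the members by decreasing size. Choose a maximum agreement forest that lexicographically minimizes their numbers of used ports. A repair frees all ports of the repaired zones. It starts to use only edges inside the repaired members, and such an edge can be a port only of a smaller member. So a repair of active zones with cost at most 0 would contradict the choice. \qed
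\end{proof}

For the rest of this section, $G$ is $\Sigma$-tidy.

\begin{lemma}\label{l:fork}
Suppose that $G$ uses a port of a fork $\{a,b,c\}$ of $\Sigma$. Then $\{c\}\in G$, and one component $C$ contains $a$ and $b$ and uses all three ports. The taxa $a$ and $b$ have a common neighbour in $\tau_C$. The fork has a single zone, which has cost 1 and no passage.
\end{lemma}
\begin{proof}
For an active zone of the fork we have $p-t\le2$. By Lemma~\ref{l:zone} and tidiness, the cost is 1, $p-t=2$, there is no passage, and all owners are efficient. An owner that uses a port uses the handle and a prong. Hence $t=1$, and one owner $C$ uses all three ports. It contains two taxa of the fork, with exactly one vertex between them. So it does not contain $c$, and the owner of the edge at $c$ is a singleton. \qed
\end{proof}

Such a fork is \emph{engaged}. The common neighbour of $a$ and $b$ is its \emph{tip}, and the third neighbour of the tip is its \emph{pivot}. Both images of the tip lie in the model of the fork. So does the image of the pivot in the forest of the prongs. Thus a pivot is an inner vertex and is not a tip. By Lemma~\ref{l:repair}, two engaged forks have different pivots. Consequently:
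\begin{quote}
$(\dagger)$ If an edge of $\tau_C$ is not incident with a taxon of a fork, then each of its sides contains a plain taxon or consists of one tip and its two taxa.
\end{quote}
In particular, $C$ has a plain taxon beyond each port of an engaged fork.

A port of an ordinary member is \emph{weak} if it is the handle of a fork of $\Sigma$, and \emph{strong} otherwise. In the model of an ordinary member, a leaf has \emph{weight} 0, a degree-3 vertex has weight $-1$, and the weight of a degree-2 vertex is the number of its strong ports. The weight $w(U)$ of a subtree $U$ is the sum over its vertices.

Let $Z$ be an active zone of an ordinary member. An engaged fork is \emph{absorbed} by $Z$ if its handle is a port of $Z$ and its pivot lies in $Z$. Let $\hat Z$ consist of $Z$ and the zones of the absorbed forks. A \emph{fork passage} is a passage with exactly two ports, one weak and one strong. It lies within the image of the edge from a tip to its pivot. We call $Z$ \emph{critical} if $\cost(\hat Z)=1$ and all of its passages are fork passages. The zone $Z$ of an engaged fork is also called critical, with $\hat Z=\{Z\}$. Applying Lemma~\ref{l:repair} to $\hat Z$ and $\hat Z'$ gives the next observation.

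\begin{observation}\label{o:share}
No vertex of any $\tau_C$ lies in critical zones $Z$ and $Z'$ of two disjoint members, unless one is the zone of a fork absorbed by the other.
\end{observation}

\begin{lemma}\label{l:weight}
Let $Z$ be an active zone of an ordinary member $B$.
\begin{enumerate}
\item[(a)] The core of $Z$ has weight at least 2. If its weight is 2, then $Z$ is critical, all of its strong ports are used, and all of its owners are efficient.
\item[(b)] If $Z$ is critical and an owner uses a strong port of $Z$, then this owner has a plain taxon beyond the port.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the only taxa of $C$ beyond some port of $Z$ in $F_i$ are the two taxa at a tip, and that the image of the pivot in $F_i$ is not in $Z$. Then the edge from the tip to the pivot crosses $Z$. It does not leave through a weak port, since it would then end in a tip. It does not leave through a boundary edge $f$ either. Indeed, $C$ would have no taxon of $B$ on one side of $f$, so $f$ would be incident with a taxon, and the edge would end there. Hence $(C,i)$ is a passage with two ports, of which the second is strong.

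(a) By the first paragraph, each used weak port is the handle of an absorbed fork or belongs to a fork passage. Adding an absorbed fork to the repair of $Z$ creates one more part, by separating the two taxa at its tip, and adds two merges. So it lowers the cost by 1. The weak port of a fork passage is cancelled by the term $-a$ in Lemma~\ref{l:zone}. Therefore
\[ 1\le\cost(\hat Z)\le s-t-1-a''-a', \]
where $s$ counts the used strong ports and $a''$ counts the passages that are not fork passages. This proves (a).

(b) Suppose not. By $(\dagger)$, the owner has only the two taxa at a tip beyond the port. By the first paragraph, the image of the pivot in the forest of this port is in $Z$. This must be the forest of the handle. The port is strong, so it is not the handle, and the fork is not absorbed by $Z$. This contradicts Observation~\ref{o:share}. \qed
\end{proof}

\subsection{Dense blocks and gates}

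Let $M$ be a tree with weights as above, and let $A$ be a set of at least two of its leaves. Let $W(A)$ be the weight of $M[A]$, where a vertex whose degree drops from 3 to 2 now has weight 2. If $A$ is a block with $s$ strong ports, then $W(A)=s-|A|+2$. We call $A$ \emph{dense} if $W(A)\le2$.

\begin{lemma}\label{l:subtree}
If no proper subset of the leaves of $M$ is dense, then $w(U)\le w(M)$ for every subtree $U$.
\end{lemma}
\begin{proof}
It suffices to show that each side of each edge of $M$ has non-negative weight. This is clear for a side with one leaf. A side whose leaf set $A$ is larger has weight at least $W(A)-3\ge0$. \qed
\end{proof}

An ordinary member is a \emph{gate} if all of its active zones are critical in every $\Sigma$-tidy agreement forest. By Lemmas~\ref{l:weight} and~\ref{l:subtree}, an ordinary member that is an inclusion-minimal dense set is a gate, and the core of each of its active zones has weight 2.

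We need one more kind of gate. A \emph{relay} is a block $\{a,b,c\}$ with exactly four ports. Two lie in $F_1$ and are attached to the edge at $c$. The other two lie in $F_2$ and are attached to the edges at $a$ and at $b$.

\begin{lemma}\label{l:relay}
A relay without weak ports is a gate.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:zone} to an active zone. A passage takes both ports of one forest, so that no owner can use a port. Then $p=2a$, and $t=1$ if $a=2$, so the cost is at most 0. Hence there is no passage. A cost of 2 or more requires $p=4$ and $a'=0$. As there are only three boundary edges, one efficient owner would then use all four ports, which Lemma~\ref{l:zone} excludes. \qed
\end{proof}

\section{Main result and an outline of its proof}

\begin{theorem}\label{t:main}
For every $\varepsilon>0$ there is a polynomial-time algorithm that, given phylogenetic trees $T$ and $T'$ on $X$, computes phylogenetic trees $T_r$ and $T'_r$ on a set $X_r$ and an integer $\delta\ge0$ such that
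\[ d_\TBR(T,T')=d_\TBR(T_r,T'_r)+\delta
\quad\text{and}\quad
|X_r|\le\Bigl(\frac72+\varepsilon\Bigr)\,d_\TBR(T_r,T'_r)+1. \]
\end{theorem}

The proof starts from an identity. Let $H$ be an agreement forest of an instance with $n$ taxa. Write $\deg B$ for the number of ports of $B$. Call a vertex of $F_1$ or $F_2$ \emph{free} if it is in the embedding of no component, and let $\sigma$ be the number of free vertices. Contracting all embeddings and summing degrees gives $\sum_{B\in H}\deg B+\sigma=4|H|-2(c_1+c_2)$. Equivalently,
\begin{equation}\label{e:count}
n=3|H|-2(c_1+c_2)-\sigma+\sum_{B\in H}\bigl(|B|+1-\deg B\bigr).
\end{equation}
We show that, after the reductions of Section~\ref{sec:rules}, the last two terms add up to at most about $|H|/2$.
\begin{enumerate}
\item A fork contributes 1 to the sum. This is offset at the other end of its handle, by a weak port or by half of a free vertex. Every remaining unit of the sum is due to a gate.
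\item Apart from fork passages, a component of a tidy agreement forest cannot cross a gate without containing one of its taxa. A pair of ports of a gate is therefore useful only if it leads to the same object in both forests. In Section~\ref{sec:win} we show that a gate with too few such connections can be reduced.
\item The connections form a graph that is almost a forest and in which, roughly speaking, the gates have degree at least 3. Its leaves supply a second component of $H$ for each gate. We carry out this count, and return from forests to trees, in Section~\ref{sec:count}.
\end{enumerate}

\section{Four new reduction rules}\label{sec:rules}

Fix a constant $N$, which will depend only on $\varepsilon$. A system is \emph{bounded} if the embeddings of its members cover at most $N$ vertices. In the rules below, $\Sigma$ is any bounded system. Unlabelled degree-2 vertices are suppressed after each reduction.

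\medskip\noindent{\bf Reduction 1.} If a taxon is an isolated vertex of $F_1$ or $F_2$, or if a block has no ports, delete this taxon or block from both forests.

\medskip\noindent{\bf Reduction 2.} If a port of a member of $\Sigma$ is used by no $\Sigma$-tidy agreement forest, delete this edge.

\medskip\noindent{\bf Reduction 3.} Let $S$ be an ordinary member of $\Sigma$ that is a minimal dense set. Let $(x,z)$ be a pair of strong ports attached to the same edge of $\tau_S$. If $(x,z)$ is straight in every $\Sigma$-tidy agreement forest, detach $x$ and $z$ from $S$ and label both loose ends with a new taxon $u$.

\medskip For the last rule, let $S$ be a block whose ports form two disjoint pairs $(x_1,z_1)$ and $(x_2,z_2)$. For $J\subseteq\{1,2\}$, let $S_J$ be the instance formed by the two embeddings of $S$, with a new taxon $u_j$ attached in place of $x_j$ and $z_j$ for each $j\in J$.

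\medskip\noindent{\bf Reduction 4.} Let such a block $S$ be a member of $\Sigma$ that is disjoint from all other members. Suppose that $|S|=4$ and that $m(S_J)=2$ for all $J\ne\emptyset$. Obtain $I'$ and $\Sigma'$ by replacing $S$ with a relay $\{a,b,c\}$ on new taxa, in which $x_2$ is closer to $c$ than $x_1$ is, $z_1$ is at $a$, and $z_2$ is at $b$. If both pairs are straight in every $\Sigma$-tidy agreement forest of $I$ and in every $\Sigma'$-tidy agreement forest of $I'$, replace $I$ by $I'$.

\begin{lemma}\label{l:safe}
Reductions 1, 2, 3 and 4 change $m(I)$ by $-1$, $0$, $+1$ and $0$, respectively. None of them increases $k(I)$.
\end{lemma}
\begin{proof}
Reduction 1 lowers $m$ by 1 and each $c_i$ by at most 1. Reduction 2 preserves $m$ by Lemma~\ref{l:tidy}, and raises one $c_i$.

Reduction 3 raises both $c_i$ by 1. Let $I'$ be its result, and take a tidy maximum agreement forest of $I$. If $x$ and $z$ are unused, add $\{u\}$. Otherwise split off the taxa of the component that lie beyond them, and add $u$ to these taxa. This shows $m(I')\le m(I)+1$.

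For the converse, choose a model $M$ of $S$ in $I$ in which one vertex $v$ carries both $x$ and $z$. Suppressing $v$ creates an edge $f$ and gives a model of $S$ in $I'$. Take a maximum agreement forest of $I'$ that is tidy for the system formed by $S$ and the forks of $\Sigma$. Suppose that $f$ is not firm. Then its zone is active, by Observation~\ref{o:inactive}, and at least one end of $f$ is in the core. The core together with $v$ is a subtree of $M$ of weight at least 4, contrary to Lemma~\ref{l:subtree}. So $f$ is firm. We can therefore attach the component of $u$ to an owner of $f$ at $v$, and delete $u$. This gives an agreement forest of $I$ with $m(I')-1$ components.

For Reduction 4, delete the embeddings of $S$ and its ports with index outside $J$, and label the loose ends of $x_j$ and $z_j$ with $u_j$ for $j\in J$. Call this instance $O_J$. By cutting and gluing at the used pairs, the least size of an agreement forest in which both pairs are straight is
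\[ \min_J\,\bigl(m(O_J)+m(S_J)-|J|\bigr). \]
By Lemma~\ref{l:tidy} this is $m(I)$, and the corresponding expression for the relay is $m(I')$. The relay has the same values $m(S_J)$ as $S$. Indeed, neither $\{a,b,c,u_1\}$ nor $\{a,b,c,u_2\}$ is a block, while $\{a,c,u_1,u_2\}$ is one. \qed
\end{proof}

\begin{lemma}\label{l:time}
For fixed $N$, Reductions 1--4 can be applied to exhaustion in polynomial time.
\end{lemma}
\begin{proof}
Each reduction lowers the total number of edges and taxa, and there are polynomially many bounded systems. It remains to decide whether some $\Sigma$-tidy agreement forest uses a given port, or fails to be straight at a given pair.

Delete all models from both forests. Put two taxa in the same \emph{cell} if they are still connected in both, and give each taxon of a member its own cell. In any agreement forest, at most $N$ components meet a model, and each of them meets $O(N^2)$ cells. For each of these components keep one taxon from each cell that it meets, and turn all other taxa of $X$ into singletons. Used ports, straight pairs, firm edges and numbers of extra parts depend only on the cells that these components meet. Hence they are unchanged, and so is tidiness. It therefore suffices to inspect the agreement forests in which $O(N^3)$ taxa are not singletons. \qed
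\end{proof}

\section{Gates are reducible or well connected}\label{sec:win}

Fix an integer $h$. Every system in this section has size bounded by a function of $h$, and we take $N$ so large that all of them are bounded. Let $I$ be an instance with $n$ taxa to which no reduction applies.

Each forest has fewer than $2n$ vertices. Root its trees at leaves and repeatedly cut off a minimal rooted subtree with at least $h$ vertices. This deletes at most $2n/h$ edges per forest and leaves trees with at most $2h$ vertices. Splitting a maximum agreement forest at these edges gives an agreement forest $H$ with
\begin{equation}\label{e:chop}
|H|\le m(I)+4n/h
\end{equation}
in which every embedding has at most $2h$ vertices. We use $H$ only in the analysis.

Let $\mathcal Y$ be the set of components of $H$ that are forks, and call the other components \emph{ordinary}. In every system below, the designated forks are its members from $\mathcal Y$. A port is now weak if it is the handle of a fork in $\mathcal Y$. We always include the forks at the weak ports of an ordinary member, so that this agrees with the earlier definition.

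\subsection{Gates and remainders}

\begin{lemma}\label{l:handles}
No tree of $F_1$ or $F_2$ with at most $h^3$ edges has all of its taxa in forks of $\mathcal Y$. Every handle leads to a free vertex or to an ordinary component with at least two taxa. No free vertex is incident with three handles.
\end{lemma}
\begin{proof}
In each case consider the system of the forks involved. By Reduction 2, any given port is used in some tidy agreement forest. A component that engages a fork has a plain taxon beyond each prong, and hence two beyond the handle. Each of the excluded configurations contradicts this. \qed
\end{proof}

For an ordinary component $B$, let $y(B)$ be the number of its weak ports, and put
\[ d(B)=|B|+1-\deg B+y(B). \]
A singleton has two ports by Reduction 1, and both are strong, so $d(B)=0$. Otherwise $d(B)=3-W(B)$.

In each ordinary component $B$ with $|B|\ge2$, fix a model and a maximal family of pairwise disjoint minimal dense subsets. From now on, these are the \emph{gates of $B$}, and $t(B)$ is their number. Deleting their models from the model of $B$ leaves the \emph{remainders} of $B$. We view a remainder as a weighted tree, with a dummy leaf for each branch that leads to it. A singleton component counts as one remainder.

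\begin{lemma}\label{l:remainder}
Every gate $S$ has $W(S)=2$, and no remainder has a dense set of leaves. Hence every ordinary component $B$ with $|B|\ge2$ satisfies
\[ d(B)=t(B)-\sum_R\bigl(w(R)-3\bigr)\le t(B), \]
where $R$ ranges over the remainders of $B$.
\end{lemma}
\begin{proof}
If $W(S)\le1$, then no tidy agreement forest uses a port of $S$, by Lemmas~\ref{l:weight} and~\ref{l:subtree}. So Reduction 1 or 2 applies.

Suppose that $A$ is a minimal dense set of leaves of a remainder $R$. As the family of gates is maximal, $A$ contains a dummy leaf. Say that it stands for the branch of a gate $S$ at the vertex $v$. Let $B^*$ consist of the taxa in $A$ and the gates at the dummy leaves in $A$. Consider the system formed by $B^*$, $S$ and the forks at weak ports of $B$.

If the branch is not straight in some tidy agreement forest, then $v$ is in the core of an active zone of $B^*$, by Lemma~\ref{l:branch}. By Lemma~\ref{l:subtree}, the part of this core in $R$ has weight at most 2. Its part in any gate that it meets has weight at most $2-3=-1$, because the vertex at which the gate is attached has weight $-1$ instead of 2. So the core has weight at most 1, contrary to Lemma~\ref{l:weight}. Hence the branch is always straight and Reduction 3 applies, a contradiction.

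Finally, if $B$ has $t$ gates and $\rho$ remainders, then its gates have $t+\rho-1$ branches. Thus $W(B)=2t-3(t+\rho-1)+\sum_R w(R)$, which gives the formula. \qed
\end{proof}

\subsection{Regions, colours and exits}

Remove the embeddings of all gates from $F_i$, keeping their ports as loose edges. The connected pieces that remain are the \emph{regions} of $F_i$. A region is \emph{small} if it has at most $h^3$ edges, and \emph{large} otherwise.

A \emph{terminal} of a gate is a pair of its strong ports that is not a branch. An \emph{item} is a remainder or a terminal. Each item lies in one region of each forest. Its \emph{colour} is this pair of regions, with every large region replaced by the symbol $*$. An item is \emph{lonely} if its colour is not $(*,*)$ and no other item has this colour. A terminal that is not lonely is \emph{live}.

A region \emph{touches} a component of $H$ if it contains a port of the component or a vertex of its embedding. Two components are \emph{neighbours} if some small region touches both. Let $\Sigma_r(B)$ consist of the non-singleton components within distance $r$ of $B$ in this relation, their gates, and the forks at their weak ports. For $r\le3$, its size is bounded in terms of $h$.

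In this subsection, $\Sigma$ is one of these systems, $G$ is $\Sigma$-tidy, and $C\in G$. Only gates in $\Sigma$ are considered. The \emph{trace} of a gate $S$ is the set of vertices of $\tau_C$ with an image in the model of $S$. If $C\cap S=\emptyset$, then $C$ meets $S$ only in fork passages, and the trace is empty. Otherwise the trace is a subtree that contains $C\cap S$. Traces have two further properties.
\begin{enumerate}
\item[(T1)] The trace of $S$ contains no vertex of another trace. It contains no vertex of a critical zone of a member disjoint from $S$, except for pivots of forks absorbed by a zone of $S$.
\item[(T2)] If an edge of $\tau_C$ is not incident with a tip, and one of its images meets the model of $S$, then one of its ends is in the trace of $S$.
\end{enumerate}
For (T1), such a vertex has only one image in the model of $S$. It therefore lies in an active zone of $S$ by Observation~\ref{o:inactive}, and Observation~\ref{o:share} applies. For (T2), the edge is not part of a fork passage, so $C\cap S\neq\emptyset$. The path from the meeting point to a taxon of $C\cap S$ stays in the model and contains the image of an end of the edge.

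An \emph{exit} of $S$ is an edge of $\tau_C$ from the trace to a vertex that is outside the trace and is not a tip. The images of this \emph{outer end} lie beyond a pair $(x,z)$ of strong ports of $S$, the \emph{type} of the exit. The taxa behind the exit are exactly the taxa of $C$ beyond both $x$ and $z$, because the path from any such taxon to the outer end avoids the trace. By Lemma~\ref{l:weight}(b), every strong port of $S$ that an owner uses belongs to the type of an exit.

A \emph{stop} is an exit, or a plain taxon that is in no trace. Suppose that we walk in $\tau_C$ without turning back and without stepping onto a tip. No two tips have a common neighbour, so we can go on until we reach a taxon or enter a trace. In other words, the walk reaches a stop.

A \emph{link} is a path of $\tau_C$ between two stops that contains no tip and has no inner vertex in a trace. (An edge between two traces is a link.) In each forest, its \emph{route} is the path that joins the taxon or gate at one end to the taxon or gate at the other end. By (T1) and (T2), a route meets no further gate of $\Sigma$. It leaves a gate through the port in the type of the exit.

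\begin{lemma}\label{l:colour}
Let $\Sigma\supseteq\Sigma_2(B)$, and suppose that one route of a link meets a small region that touches $B$. Then each of its two stops determines an item, and the two items have the same colour. In particular, the type of every exit of a gate of $B$ is a branch or a live terminal.
\end{lemma}
\begin{proof}
All gates next to the small region are in $\Sigma$, so this route stays in the region. Hence both stops belong to $B$ or to neighbours of $B$. A stop that is a taxon is therefore in no fork of $\mathcal Y$ and in no gate, and it determines the remainder that contains it. An exit determines its type if this is a terminal, and the adjacent remainder if it is a branch. If one of the two items lies in a small region of the other forest, then all gates next to that region are in $\Sigma$, and the second route stays in it. Otherwise both regions in the other forest are large. Either way the colours agree.

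Now take an exit of a gate of $B$ whose type is a terminal of colour other than $(*,*)$. Walking away from the exit gives a link, and hence a second item of this colour. \qed
\end{proof}

Of the minimal dense sets, this subsection has used only that they are gates. By Lemma~\ref{l:relay}, it remains valid when one of them, without weak ports, is replaced by a relay.

\subsection{Components that are gates}

Write $e(S)$ for the number of live terminals of a gate $S$, and $y(S)$ for the number of its weak ports. A strong port of a gate is \emph{loose} if it is in no branch and no live terminal, and its region is large or occurs in a colour that two items share.

\begin{lemma}\label{l:whole}
If a component $B$ of $H$ is a gate, then $e(B)+y(B)\ge3$, or $e(B)+y(B)=2$ and $B$ has a loose port.
\end{lemma}
\begin{proof}
We work with $\Sigma_3(B)$. By Reduction 2, each port of $B$ is used in some tidy agreement forest. By Lemma~\ref{l:colour}, a used strong port is in a live terminal or in a fork passage.

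First suppose that some strong port $o$ is in no live terminal. Then it belongs to a fork passage of some component $C$. The zone has a second used strong port, which is in a live terminal or in another fork passage. Hence $e(B)+y(B)\ge2$. We claim that $o$ is loose, and may assume that its region is small.

Let $q$ be the pivot of the fork. As $C\cap B=\emptyset$ and the handle is a port of $B$, the vertex $q$ is in no trace, by (T1). The image of the edge from the tip to $q$ meets no gate of the system after $o$. Indeed, $q$ would be in the trace of such a gate, or the edge would form a fork passage there, with a handle on that gate. So $q$ has an image in the region of $o$. Walking from $q$ towards the two prongs gives a link through $q$. Its stops lie beyond different prongs, so they belong to different components of $H$. The claim follows from Lemma~\ref{l:colour}.

Now suppose that all strong ports are in live terminals and that $e(B)+y(B)\le2$. As $W(B)=2$, there are $|B|$ strong ports. We obtain a contradiction in each of the three possible cases.

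\smallskip\noindent\emph{Case 1: $|B|=2$, $e(B)=1$ and $y(B)\le1$.} In an active zone both strong ports are used, and at most one is in a fork passage. So an owner uses one of them, and hence both. This owner is efficient, so both ports correspond to the single vertex between its boundary edges. The pair is therefore always straight, and Reduction 3 applies.

\smallskip\noindent\emph{Case 2: $|B|=3$, $e(B)=2$ and $y(B)=0$.} Two ports $x_1,x_2$ lie in one forest, and the third port $z$ lies in the other. Every owner that uses a port uses $z$. Suppose that some active zone contains all three ports. Then one efficient owner uses them all. It contains two taxa $a,b$ of $B$, with one vertex between them, so $x_1$ and $x_2$ are attached to the edge at the third taxon. As $\{a,b\}$ is not dense, $z$ is attached to the edge at $a$ or at $b$. Thus $B$ is a fork, which it is not.

So every active zone contains exactly two ports, one of which is $z$. Its core has weight 2, so they are attached to the same edge of $\tau_B$. Each of $x_1$ and $x_2$ is used in some tidy agreement forest. Hence all three ports are attached to one edge, contrary to Lemma~\ref{l:subtree}.

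\smallskip\noindent\emph{Case 3: $|B|=4$, $e(B)=2$ and $y(B)=0$.} The two live terminals are disjoint. There are no passages and no absorbed forks, so Lemma~\ref{l:colour} shows that both terminals are always straight. The same holds when $B$ is replaced by a relay. By Reduction 3, neither terminal is attached to a single edge of $\tau_B$. Hence $m(B_J)\ge2$ for $J\ne\emptyset$.

Take an active zone. Its core contains both ports of a terminal, and thus a degree-3 vertex. Having weight 2, it then contains all four ports and both degree-3 vertices. Its repair makes $B$ a component and has cost 1. So cutting the agreement forest at the two terminals leaves an agreement forest of $B_{\{1,2\}}$ with two components. Therefore $m(B_J)=2$ for all $J\ne\emptyset$, and Reduction 4 applies. \qed
\end{proof}

\subsection{Gates inside larger components}

\begin{lemma}\label{l:inside}
If a gate $S$ of $B$ is a proper subset of $B$, then $e(S)+y(S)\ge2$.
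\end{lemma}
\begin{proof}
We work with $\Sigma_3(B)$. Call the live terminals and weak ports of $S$ its \emph{resources}, and suppose that there is at most one. A component uses a terminal if it has an exit of this type.

Let $(x,x')$ be a branch of $S$ at a vertex $v$. By Reduction 3, it is not straight in some tidy agreement forest. The zone $Z$ of $S$ that contains $v$ is then active, and both $x$ and $x'$ are used. If no exit had type $(x,x')$, each of the two ports would be in a live terminal or in a fork passage, which would give two resources. So some component $C$ has an exit of type $(x,x')$.

As the branch is not straight, $C$ has a taxon beyond exactly one of its ports, say $x$. This taxon is behind an exit of another type containing $x$, or it belongs to an absorbed fork. Thus $C$ uses the unique resource, and this resource is a terminal containing a port of the branch, or the handle of a fork that lies beyond a port of the branch. The same argument shows that the resource is related in this way to every branch of $S$. Consequently, $C$ uses a port of every branch of $S$.

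The owner $C$ is efficient. The path of the model between its two boundary edges does not contain $v$, since the branch would then be straight. Let $g$ be the first edge on the way from this path to $v$. All ports of $Z$ that $C$ uses are on the same side of $g$ as $v$. On that side the core has weight at most 2, so on the other side it has weight at least 0. The other side contains a degree-3 vertex of the core, namely an end of $g$, and hence also a strong port. This port is used by a component $C'\ne C$, which cannot use the resource. So $C'$ has an exit whose type is a branch. But $C$ uses a port of that branch, a contradiction. \qed
\end{proof}

The count in Section~\ref{sec:count} needs one unit more per component than Lemma~\ref{l:inside} provides. This unit is easy to find except in the following case. A component is \emph{special} if it has a gate and a remainder, and all of its remainders are lonely, have weight 3 and have no weak ports.

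\begin{lemma}\label{l:special}
Every special component $B$ has a live terminal with the following properties.
\begin{enumerate}
\item[(a)] It is the type of an exit in some $\Sigma_3(B)$-tidy agreement forest.
\item[(b)] Let $\Sigma\supseteq\Sigma_2(B)$, and let $q$ be the outer end of an exit of this type in a $\Sigma$-tidy agreement forest. Then $q$ lies in a critical zone of $B$, is in no trace, and is not a pivot. In one of the forests, the two subtrees behind $q$ lie beyond disjoint sets of ports of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a gate $S$ of $B$ and a branch $(x,x')$ of $S$ at a vertex $v$, with $x$ in $F_1$. Let $R$ be the adjacent remainder, and let $v'$ be the neighbour of $v$ in $R$. By Lemmas~\ref{l:subtree} and~\ref{l:remainder}, subtrees of remainders of $B$ have weight at most 3. So the subtrees of $R$ of weight 3 that contain $v'$ are closed under intersection. The smallest of them has at least three ports, and by symmetry we may assume that two are in $F_1$.

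Let $\Sigma\supseteq\Sigma_2(B)$, and take a $\Sigma$-tidy agreement forest in which $(x,x')$ is not straight. By Lemma~\ref{l:branch}, $v$ is in the core of an active zone $Z$ of $B$. Suppose that the core meets $j$ gates and contains the vertices of $\beta$ of their branches. These branches lead to $\beta-j+1$ remainders, so the core has weight at most
\[ 2j-3\beta+3(\beta-j+1)=3-j. \]
By Lemma~\ref{l:weight}, $j=1$ and the core has weight 2. Moreover, its part $U$ in $R$ has weight 3. Thus $U$ contains $v'$ and has at least two ports in $F_1$, and all of its ports are used.

\smallskip\noindent\emph{Claim. A component $C$ that uses a port $f$ of $U$ in $F_1$ also uses $x$. If $C$ is an owner of $Z$, then it meets $S$ and uses a port of $Z$ in $F_2$ that is not a port of $U$.}

\smallskip If $f$ is in a fork passage, then the handle is a port of $S$, so $C$ uses $x$. Let $C$ be an owner. By Lemma~\ref{l:weight}(b), it has a plain taxon $\ell$ beyond $f$. Boundary edges are firm, so in $F_2$ this taxon lies beyond a port $f'$ of $Z$.

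Suppose that $f'$ is a port of $U$. Walk in $\tau_C$ from a taxon of $B$ to $\ell$. Until both images have passed $f$ and $f'$, each vertex lies in $Z$ or has both images in the model of $B$. By (T1), no such vertex is in the trace of a gate outside $B$. So the walk contains a link from a stop in $B$ to a stop outside $B$ whose routes contain $f$ and $f'$. The first stop determines the item $R$. As $R$ is lonely, one of $f$ and $f'$ is in a small region. Lemma~\ref{l:colour} now gives a second item with the colour of $R$, a contradiction.

Hence $f$ and $f'$ are on opposite sides of the edge $vv'$. In one of the forests, the path from a taxon of $B\cap C$ to $\ell$ therefore contains $v$. By (T2), $C$ meets $S$, and so it uses $x$. This proves the claim.

\smallskip By the claim, one component $C$ uses all ports of $U$ in $F_1$. There are at least two, so $C$ is an owner. By Lemma~\ref{l:zone}, it uses exactly one port $f'$ of $Z$ in $F_2$. Let $z\ne x'$ be the port of $S$ that equals $f'$ or leads to it. A taxon of $C$ beyond $x$ is either beyond a port of $U$, and then beyond $f'$ and $z$, or behind a boundary edge, and then beyond $x'$. So $C$ has an exit of type $(x,z)$, and no other terminal containing $x$ is the type of an exit.

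The taxa behind this exit are the taxa of $C$ beyond the ports of $U$ in $F_1$. Its outer end $q$ therefore has its image in $F_1$ in $U$, and its image in $F_2$ beyond $f'$. So $q$ lies in $Z$, it is in no trace by (T1), and its two subtrees lie beyond disjoint sets of ports of $U$. If $q$ were a pivot, the fork would be absorbed by $Z$, by Observation~\ref{o:share}. Its handle would then be a port of $U$ in $F_1$, but $R$ has no weak ports.

By Reduction 3, the branch is not straight in some $\Sigma_3(B)$-tidy agreement forest. This yields a terminal $(x,z)$ that satisfies (a) and is live by Lemma~\ref{l:colour}. Whenever an exit has type $(x,z)$, the branch is not straight, so the analysis above proves (b). \qed
\end{proof}

In each special component we \emph{mark} one terminal as in Lemma~\ref{l:special}.

\begin{lemma}\label{l:marked}
If a marked terminal has a colour other than $(*,*)$, then at least two unmarked items have this colour.
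\end{lemma}
\begin{proof}
Let the terminal belong to $B$. Take an exit of this type in a $\Sigma_3(B)$-tidy agreement forest, with outer end $q$. Walk from $q$ in all possible ways until a stop or a tip is reached. This gives a binary tree whose leaves are stops, including the given exit, and tips. By Lemma~\ref{l:colour}, all of these stops determine items of the given colour. Each belongs to a component $B'$ within distance 1 of $B$, so that $\Sigma_2(B')\subseteq\Sigma_3(B)$.

Call a leaf \emph{bad} if it is a tip or an exit of marked type. By Lemma~\ref{l:special}(b) and Observation~\ref{o:share}, no vertex is adjacent to two bad leaves. Each of the two subtrees behind $q$ is a single leaf adjacent to $q$, or contains two leaves with a common neighbour. So each contains a leaf that is not bad. These two stops lie beyond different ports of $B$, and hence determine different unmarked items. \qed
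\end{proof}

\section{Counting taxa and returning to trees}\label{sec:count}

\begin{lemma}\label{l:size}
Let $I$ be an instance with $n$ taxa to which no reduction applies. Then
\[ n+\max\{c_1,c_2\}\le\frac72\,k(I)+\frac{38n}{h}. \]
\end{lemma}
\begin{proof}
We keep the notation of Section~\ref{sec:win}. The argument is symmetric in the two forests, so assume that $c_1\ge c_2$. The number $\lambda$ of large regions is at most $4n/h^3$. For each component in the second case of Lemma~\ref{l:whole}, choose one loose port. Let $u_i$ be the number of chosen ports in $F_i$.

Let $f$ be the number of ordinary components. Suppose that together they have $t$ gates, $\beta$ branches, $\rho$ remainders, $e$ live terminals, $\mu$ marked terminals and $y$ weak ports. Then $f=t+\rho-\beta$. Let $\rho_0$ be the number of lonely remainders, and let $p_0$ be the number of those that are entire components.

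\smallskip\noindent\emph{Counting by components.} We claim that
\begin{equation}\label{e:local}
e+y+(\rho-\rho_0)+\mu+u_1+u_2+p_0\;\ge\;\sum_{B\notin\mathcal Y}\bigl(2d(B)+1\bigr).
\end{equation}
A component without gates has $d(B)\le0$ and contributes 1 to $\rho-\rho_0$ or to $p_0$. A component that is a gate has $d(B)=1$ and contributes at least 3, by Lemma~\ref{l:whole}. In any other component, the gates contribute at least $2t(B)$, by Lemma~\ref{l:inside}. If a remainder has weight at least 4, then $d(B)\le t(B)-1$ and this suffices. Otherwise the missing unit comes from a remainder that is not lonely, a weak port of a remainder, or a marked terminal.

\smallskip\noindent\emph{Counting by colours.} Let $q$ be the number of colours of remainders and live terminals. Such a colour has two unmarked items unless it is $(*,*)$ or belongs to a lonely remainder, by Lemma~\ref{l:marked}. Hence
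\begin{equation}\label{e:items}
\rho+e\ge2q-\rho_0+\mu-2\lambda.
\end{equation}

Let $\Gamma$ be the bipartite multigraph on the gates and these $q$ colours that has an edge for each live terminal and each branch. The edge joins the gate to the colour of the terminal or of the adjacent remainder. Let $\Phi_i$ be the forest whose nodes are the gates and the regions of $F_i$, and whose edges are the ports of the gates in $F_i$. It has $c_i$ trees, which we root arbitrarily. Call a gate \emph{exceptional} if it is the parent of a large region in $\Phi_1$ or $\Phi_2$. There are at most $\lambda$ exceptional gates, and each has degree at most $4h^2$ in $\Gamma$.

Every cycle of $\Gamma$ contains an exceptional gate. To see this, delete the exceptional gates from $\Phi_i$ and identify all large regions. These regions are now roots, so the result is a forest. A cycle of $\Gamma$ without exceptional gates projects to a closed walk in this forest. Its two edges at a gate $S$ are different pairs of ports. So for some $i$ the walk visits $S$ once, and enters and leaves it by different edges. This is impossible in a forest.

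If $\Gamma$ has $p$ connected components, it follows that $t+q-e-\beta\ge p-4h^2\lambda$. Substituting this in \eqref{e:items} gives
\begin{equation}\label{e:global}
2f\ge2p+e+(\rho-\rho_0)+\mu-(8h^2+2)\lambda.
\end{equation}

\smallskip\noindent\emph{The connected components of $\Gamma$.} Delete the chosen loose ports from $\Phi_i$. This leaves $c_i+u_i$ trees. No edge of $\Gamma$ involves a loose port. So if one of these trees has no large region, every connected component of $\Gamma$ whose projection meets the tree projects into it entirely. Each such tree contains a gate, a region holding a remainder, or a region that occurs in a colour shared by two items. This follows from Lemma~\ref{l:handles} and the definition of a loose port. Thus $p\ge c_1+u_1-\lambda$.

At least $u_2$ of the trees of $\Phi_2$ are incident with a deleted port. If such a tree has no large region, it contains a gate or a region of a shared colour. The corresponding connected component of $\Gamma$ is not one of the $p_0$ isolated nodes that come from lonely components. Thus $p-p_0\ge u_2-\lambda$. Combining these two bounds with \eqref{e:local} and \eqref{e:global}, we obtain
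\begin{equation}\label{e:deficit}
2\sum_{B\notin\mathcal Y}d(B)\le f+y-c_1+(8h^2+4)\lambda\le f+y-c_1+\frac{48n}{h}.
\end{equation}

\smallskip\noindent\emph{Conclusion.} By Lemma~\ref{l:handles}, $|\mathcal Y|=y+y'$, where $y'\le2\sigma$ counts the handles at free vertices. Each fork contributes 1 to the sum in \eqref{e:count}, and $|H|=f+y+y'$. So, by \eqref{e:deficit},
\[ \sum_{B\in H}\bigl(|B|+1-\deg B\bigr)-\sigma
=\sum_{B\notin\mathcal Y}d(B)+y'-\sigma
\le\frac{|H|-c_1}{2}+\frac{24n}{h}. \]
Now \eqref{e:count} gives
\[ n+c_1\le\frac72|H|-\frac32c_1-2c_2+\frac{24n}{h}\le\frac72\bigl(|H|-c_2\bigr)+\frac{24n}{h}, \]
and \eqref{e:chop} completes the proof. \qed
\end{proof}

\begin{lemma}\label{l:trees}
Let $I$ be an instance with $n\ge1$ taxa and no isolated vertices. In polynomial time one can construct two phylogenetic trees with at most $n+\max\{c_1,c_2\}+1$ taxa whose TBR distance is $k(I)$.
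\end{lemma}
\begin{proof}
Assume that $c_1\ge c_2$. As long as both forests are disconnected, there are taxa $u$ and $v$ that lie in different trees of both. In each forest, subdivide the edges at $u$ and at $v$, and join the two new vertices by a path of length two. Attach a new taxon $w$ to the middle vertex of this path.

This step lowers $m$ by exactly 1. On the one hand, we can merge the components of $u$ and $v$ and add $w$. On the other hand, take an agreement forest of the new instance. If $w$ is a singleton, delete it and cut the two new paths. If not, only its component can cross these paths, and we delete $w$ and split this component at the neighbour of $w$. Either way we get an agreement forest of the old instance with at most one more component.

After $c_2-1$ steps, $F_2$ is a tree, $F_1$ has $r+1$ trees with $r=c_1-c_2$, and $m=k(I)+1$. If $r=0$, we are done. Otherwise choose a taxon $u$. In both forests, attach new taxa to the edge at $u$ so that $B=\{u,\ell_0,\ell_1,\dots,\ell_{r+1}\}$ is a caterpillar in this order, with one port per forest, both on the edge at $u$. This does not change $m$. In $F_1$, join the other $r$ trees by new edges to the edges at $\ell_1,\dots,\ell_r$.

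Consider the system $\{B\}$, and a subtree of the model that contains a new port. If it contains another port, then it contains the degree-3 vertex next to $\ell_j$ for each of its new ports. If it contains an old port, then it also contains the degree-3 vertex next to $u$ and $\ell_0$. In all cases its weight is at most 1. By Lemmas~\ref{l:tidy} and~\ref{l:weight}, some maximum agreement forest uses no new port, so $m$ is still $k(I)+1$. We have added $(c_2-1)+(r+2)=c_1+1$ taxa. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:main}.} Choose $h>38$ such that $\frac72/(1-38/h)\le\frac72+\varepsilon$, and choose $N$ as in Section~\ref{sec:win}. Starting from $(T,T')$, apply Reductions 1--4 to exhaustion. By Lemmas~\ref{l:safe} and~\ref{l:time}, this gives in polynomial time an instance $I$ and the integer $\delta=d_\TBR(T,T')-k(I)\ge0$. If $I$ has no taxa, output two one-vertex trees. Otherwise Lemma~\ref{l:size} gives $n+\max\{c_1,c_2\}\le(\frac72+\varepsilon)k(I)$, and we output the trees of Lemma~\ref{l:trees}. \qed

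\section{Conclusion and future work}

We have lowered the leading constant of the TBR kernel from 9 to $7/2+\varepsilon$, but we have not determined the optimal constant. A kernel of the form in Theorem~\ref{t:main} yields an approximation algorithm whose ratio is essentially its leading constant (compare~\cite{KL19}). The problem is APX-hard~\cite{KM}, so for such kernels the constant cannot approach 1 unless $\mathrm P=\mathrm{NP}$.

Identity~\eqref{e:count} suggests $3k$ as the next target. We do not know whether our rules already do better than $7/2$. The analysis loses most on gates with exactly three live terminals, and a rule that merges directly connected gates might help there. A kernel with $2k$ taxa, analogous to the classical one for Vertex Cover, seems to call for global arguments such as crown decompositions.

Finally, our rules are tested by exhaustive search, and the running time is far from practical. It would be useful to identify the small systems that account for most reductions, and to measure their effect on real data.

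\end{document}
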